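\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm,esint,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\bn}{\bm{n}}
\newcommand{\en}{\mathfrak{e}}
\renewcommand{\div}{{\rm div}\,}
\newcommand{\dist}{{\rm dist}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Optimal vasculature in the 3D-3D Darcy--Stokes model of perfusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

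\begin{abstract}
We determine the least cost of perfusing a tissue when the shape of the blood vessels is free. Blood obeys the Stokes equations in the vessels, crosses their permeable walls, and moves by Darcy's law through a tissue that absorbs it at rate $f$. The cost is dissipation plus blood volume. In the limit of many generations and small blood volume fraction, we show that its infimum over all vessel sets is asymptotic to $3(2\pi)^{1/3}\Lambda\abs{\log h}\int f^{2/3}$. Here $h$ is the ratio of the length of a terminal vessel to the size of the organ, and $\Lambda\in(0.65,1.25)$ is a universal constant defined by a 1D network problem. We also describe every asymptotically optimal design. Almost all of its blood lies in circular cylinders carrying Poiseuille flow and obeying Murray's law, each generation holds the same share of the blood, and the blood volume is distributed in space in proportion to $f^{2/3}$. No slenderness, tree structure, or bound on the wall area is assumed.
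\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We study the design of a vascular network that delivers blood to every part of a tissue at the least cost. Following Murray \cite{Murray}, the cost is the dissipated power plus a multiple of the blood volume. The classical theories of optimal networks \cite{Murray,WBE,Bejan,Durand} begin with a reduced description. For blood flow, the vessels are circular tubes, the flow is given by Poiseuille's law, and the tubes are often arranged in advance into a space-filling tree.

Ohm and Strikwerda \cite{OS1,OS2} justified a reduced description of perfusion for one given slender vessel. They compare a 3D-3D Darcy--Stokes system, a 3D-1D Darcy--Poiseuille system and a 1D Green's function model, and they name branching and shape optimization among the intended uses of this hierarchy. An error estimate for a given geometry cannot settle the optimization problem, however. An optimizer is free to leave the class of slender tubes and to form sheets, sponges or corrugated walls.

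Here we minimize Murray's cost in the 3D-3D system itself, over all vessel shapes. We find the leading term of the minimal cost with its sharp constant, and show that it is attained by thickening 1D trees. We then show that round tubes, Poiseuille flow, Murray's law and a hierarchy of generations are all consequences of optimality.

\subsection{Tissue and vessel sets}
Let $\Omega\subset\R^3_+$ be a bounded Lipschitz domain that coincides with $\R^3_+$ near an open disc $I\subset\{z=0\}$, the inlet. The demand for blood is a function $f\in L^\infty(\Omega)$ with $f\ge0$, $f\not\equiv0$, and compact support in $\Omega$.

A \emph{vessel set} is an open set $V\subset\Omega$ which is either Lipschitz or the interior of a finite union of closed cubes from a grid. We place no bound on its Lipschitz constant, topology or surface area. Its wall is $\Gamma=\p V\cap\Omega$, with outward normal $\bn$. Its base is $B=\p V\cap I$, and the tissue is $\Omega_V=\Omega\setminus\overline V$.

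\subsection{The 3D-3D design problem and the 1D network problem}
Fix $\zeta,k>0$, and let $\epsilon,h>0$ be small. Write $\mc E(u)$ for the symmetric gradient and $\Sigma=2\epsilon^4\mc E(u)-p\,{\bf I}$. The flow satisfies
\begin{equation}\label{eq:system}
\begin{aligned}
-\epsilon^4\Delta u+\nabla p&=0\,,\quad \div u=0 &&\text{in }V\,,\\
w&=-\zeta h^2\nabla q\,,\quad \div w=-f &&\text{in }\Omega_V\,,\\
u\cdot\bn=w\cdot\bn&=-\frac{kh}{\epsilon}\big((\Sigma\bn)\cdot\bn+q\big)\,,\quad u\times\bn=0 &&\text{on }\Gamma\,,\\
\Sigma\bn&=-p_0\bn &&\text{on }B\,,
\end{aligned}
\end{equation}
with $u=0$ and $w\cdot\bn=0$ on the rest of $\p\Omega$. If lengths are divided by $h$ and velocities are multiplied by $\epsilon^4/h$, the viscosity becomes $1$, the tissue conductivity $\zeta\epsilon^4$, and the wall conductivity $k\epsilon^3$. Thus \eqref{eq:system} is the system of \cite{OS1,OS2}, in the same scaling, with a sink added in the tissue. The vessel studied there, of length $h$ and radius $\epsilon h$ in our units, now sits in an organ $1/h$ times its length.

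We use the minimum dissipation form of \eqref{eq:system}. A \emph{flow} for $V$ is a field $\sigma=u+w$, with $u\in H^1(V)$ and $w\in L^2(\Omega_V)$ both extended by zero, such that $u\times\bn=0$ on $\Gamma$, $u=0$ on $(\p V\cap\p\Omega)\setminus I$, and
\[
\int_\Omega\sigma\cdot\nabla\varphi=\int_{\Omega_V}f\varphi+\int_B\varphi\,u\cdot\bn\qquad\text{for all }\varphi\in C^\infty(\R^3)\,.
\]
Its dissipation and cost are
\begin{equation}\label{eq:cost}
\mc D=2\epsilon^4\int_V\abs{\mc E(u)}^2+\frac{\epsilon}{kh}\int_\Gamma\abs{u}^2+\frac1{\zeta h^2}\int_{\Omega_V}\abs{w}^2\,,\qquad
\mc F(V,\sigma)=\mc D+\epsilon^{-2}\abs V\,.
\end{equation}
For fixed $V$, \eqref{eq:system} is the Euler--Lagrange system for $\mc D$, and by its solution we mean the flow of least dissipation. The design problem is to minimize $\mc F$ over all pairs $(V,\sigma)$.

The corresponding 1D problem is Gilbert's \cite{Gilbert}. For an integer $L\ge2$, consider finite rooted trees with vertices in $[0,L]^3$, with root at the center, and with one leaf at the center of each of the $L^3$ unit cells. The edges are segments, which may cross or have length zero. Let $n_e$ be the number of leaves downstream of the edge $e$, and set
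\begin{equation}\label{eq:Lambda}
G(L)=\inf_{\rm trees}\sum_e n_e^{2/3}\abs e\,,\qquad \Lambda=\inf_{L\ge2}\frac{G(L)}{L^3\log L}\,.
\end{equation}
We check in Lemma \ref{lem:Lambda} that $0.65<\Lambda<1.25$.

\subsection{Main results}
All limits are taken along sequences $(\epsilon,h)$ with
\begin{equation}\label{eq:regime}
N:=\abs{\log h}\to\infty\,,\qquad h\to0\,,\qquad \epsilon^2N\to0\,.
\end{equation}
Up to constants, $N$ will be the number of generations and $\epsilon^2N$ the blood volume fraction. Let
\[
c_0=3(2\pi)^{1/3}\,,\qquad c_f=c_0\Lambda\int_\Omega f^{2/3}\,dx\,.
\]

\begin{theorem}[Least cost of perfusion]\label{thm:cost}
Under \eqref{eq:regime}, we have $\displaystyle\inf_{V,\sigma}\mc F(V,\sigma)=(c_f+o(1))\,N$.
\end{theorem}

The leading term does not depend on $\zeta$, $k$ or the inlet. Some restriction on $\epsilon^2N$ is necessary, since $V=\Omega$ costs only $\epsilon^{-2}\abs\Omega$.

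To describe the optimal designs, consider an open circular cylinder $Z$ with radius $R$ and unit axis vector $\xi$. Let $r$ be the distance to its axis, and let
\[
P_Z=\frac{R^2-r^2}{2\epsilon^3R}\,\xi\,.
\]
This is Poiseuille flow with flux $\pi R^3/(4\epsilon^3)$, so it obeys Murray's law: the flux is a fixed multiple of $R^3$. For $\eta\in(0,1)$, we call $Z$ an \emph{$\eta$-Murray cylinder} for $u$ if its length is at least $R/\eta$ and
\[
\big|\{x\in Z:\abs{u-P_Z}>\eta\max\abs{P_Z}\}\big|\le\eta\abs Z\,.
\]
Let $\mc M_\eta$ be the union of all such cylinders. Note that $\mc M_\eta$ increases with $\eta$.

We define the \emph{generation} $\tau(x)$ of a point $x\in V$ by $\epsilon^2\abs{u(x)}=h^{\tau(x)}$, with $\tau=0$ where $u=0$. Up to a constant factor, this is the speed in a Murray cylinder of radius $\epsilon h^\tau$. So $\tau=0$ corresponds to the largest vessels and $\tau=1$ to the terminal ones.

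\begin{theorem}[Structure of optimal vasculatures]\label{thm:structure}
Assume \eqref{eq:regime}, and let $(V,\sigma)$ be any sequence with $\mc F(V,\sigma)\le(c_f+o(1))N$. Then the following hold.
\begin{enumerate}
\item[(a)] (Division of the cost) We have
\[
\epsilon^{-2}\abs V=\big(\tfrac23c_f+o(1)\big)N\,,\qquad 2\epsilon^4\int_V\abs{\mc E(u)}^2=\big(\tfrac13c_f+o(1)\big)N\,,
\]
and the wall and the tissue dissipate $o(N)$.
\item[(b)] (Poiseuille's and Murray's laws) For every $\eta\in(0,1)$, we have $\abs{V\setminus\mc M_\eta}=o(\abs V)$.
\item[(c)] (Equipartition among generations) For every bounded continuous $\psi$ on $\R^3\times\R$,
\[
\frac1{\abs V}\int_V\psi(x,\tau(x))\,dx\;\longrightarrow\;\frac{1}{\int_\Omega f^{2/3}}\int_0^1\!\!\int_\Omega\psi(x,\tau)f(x)^{2/3}\,dx\,d\tau\,.
\]
\end{enumerate}
\end{theorem}

By (c), vessels of every intermediate order of size must occur, and each range of generations fills the organ with the same density.

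\begin{corollary}[Prescribed blood volume]\label{cor:volume}
Assume \eqref{eq:regime} and fix $v>0$. Then
\[
\inf\big\{\mc D:\abs V\le v\,\epsilon^2N\big\}=\bigg(\frac{8\pi\Lambda^3}{v^2}\Big(\int_\Omega f^{2/3}\Big)^3+o(1)\bigg)N\,.
\]
\end{corollary}

The proofs appear in section \ref{sec:proofs}. They rest on a lower bound in section \ref{sec:lower} and a construction in section \ref{sec:upper}.

\begin{remark}
Let the blood have viscosity $\mu$ and metabolic price $b$ per unit volume, and let $F$ be the perfusion rate in physical units. The least power is then $3(2\pi\mu b^2)^{1/3}\Lambda N\int F^{2/3}$ to leading order. An organ made of $n=h^{-3}$ terminal units of fixed size has optimal blood volume of order $n\log n$. In the regime \eqref{eq:regime}, minimizing Murray's cost therefore does not produce the law $n^{4/3}$ behind the exponent $3/4$ of \cite{WBE}, whatever the architecture. Compare the analysis of self-similar trees in \cite{SDF}.

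We do not determine the exact value of $\Lambda$ or a rate of convergence, and we do not claim that the infimum is attained for fixed $\epsilon$ and $h$.
\end{remark}

\subsection{Relation to branched transport}
For a network of Poiseuille tubes, optimizing the radii gives a cost per unit length proportional to the flux raised to the power $2/3$. This is the critical exponent $1-1/d$ of branched transport \cite{Xia,BCM}, at which a volume cannot be irrigated at finite cost; see also \cite{BCM06}. Our problem therefore has no finite limit network, and a diverging number of scales contribute equally. The asymptotic theory of Pegon and Petrache \cite{PP} treats 1D networks with exponents above $1-1/d$.

The closest earlier link between elliptic energies and networks is due to Oudet and Santambrogio \cite{OuS}. They obtain branched transport as a $\Gamma$-limit in the plane, at a single scale and above the critical exponent. Topology optimization for Stokes flow goes back to \cite{BP}. Stokes shape optimization with a boundary dissipation term is studied in \cite{BCGN}, with a penalty on the perimeter.

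Our lower bound has three parts. A Korn inequality that is uniform over all domains removes the permeable wall. Slicing by spheres then gives the sharp cost of a bounded range of generations, without any bound on the faster flow nearby. Finally, we sort the cost by the local speed so that these ranges can be added. Several classical ideas enter: slicing of the symmetric gradient \cite{ACD}, bounding the density of a limit energy measure as in \cite{OuS}, decomposition into streamlines \cite{Smirnov}, and concentration compactness \cite{Lions}.

\section{Preliminary estimates}\label{sec:prelim}

\subsection{Network lemmas}
Throughout, $Q=(0,L)^3$. The first lemma uses the volume of tubular neighborhoods, as is usual for average distance problems \cite{MT}.

\begin{lemma}[Bounds for $\Lambda$]\label{lem:Lambda}
We have $\frac23(3/\pi)^{1/3}\le\Lambda\le\sqrt3/(2\log2)$.
\end{lemma}

\begin{proof}
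The upper bound comes from the star with eight edges for $L=2$.

For the lower bound, take a tree of cost $G$. The root and the edges with $n_e>t$ form a connected set $T_t$ of length at most $l(t)=\sum_{n_e>t}\abs e$. Adding one edge at a time, we see that its $r$-neighborhood has volume at most $\pi r^2l(t)+\frac43\pi r^3$. The distances from the leaves to $T_t$ sum to at most $d(t)=\sum_{n_e\le t}n_e\abs e$. Hence, for any $R>0$,
\[
d(t)+L^3\ge\int_Q\dist(x,T_t)\,dx\ge RL^3-\tfrac\pi3R^3l(t)-\tfrac\pi3R^4\,.
\]
Take $R=(3t/\pi)^{1/3}$, multiply by $t^{-4/3}$, and integrate over $1<t<L^3$. Since $\int_0^\infty d(t)t^{-4/3}dt=3G$ and $\int_0^\infty l(t)t^{-1/3}dt=\frac32G$, we obtain
\[
G(L)\ge\tfrac23(3/\pi)^{1/3}L^3\log L-CL^3\,.
\]
Iterating a tree $j$ times gives $L^{-3j}G(L^j)\le jL^{-3}G(L)$. Apply the last display to $L^j$ and let $j\to\infty$.
\end{proof}

A \emph{continuum} is a compact connected set. We recall that a continuum of finite length $\mc H^1$ is arcwise connected \cite[Chapter 3]{Falconer}.

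\begin{lemma}[From continua to trees]\label{lem:tree}
For each open unit cell $c$ of $Q$, let $K_c\subset\overline Q$ be a continuum that meets $\p Q$ and contains a point $x_c\in c$. Let $\vartheta=\sum_c1_{K_c}$. Then, with an absolute constant $C$,
\[
G(L)\le\int_Q\vartheta^{2/3}\,d\mc H^1+CL^3\,.
\]
\end{lemma}

\begin{proof}
We may assume that the integral is finite. Let $Q'\subset Q$ be a closed concentric cube with all $x_c$ in its interior. The component of $x_c$ in $K_c\cap Q'$ reaches a point $y_c\in\p Q'$. Replace $K_c$ by this component, and add two paths to it. The first is the segment from $x_c$ to the center of $c$. The second runs from $y_c$ through the centers of the dyadic squares of a face of $Q'$ that contain $y_c$, starting with side about $1$, and then to the center of $Q$.

At dyadic level $i$, these paths use at most $6\cdot4^i$ segments of length at most $2^{1-i}L$, with total multiplicity $L^3$. By H\"older's inequality they cost at most $C2^{-i/3}L^3$. Since $t^{2/3}$ is subadditive, we have increased $\int\vartheta^{2/3}d\mc H^1$ by at most $CL^3$. Each $K_c$ now joins the root to a leaf.

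We next linearize the cost, as in \cite{San}. On $K=\bigcup K_c$, the weight $\vartheta^{-1/3}$ is lower semicontinuous and bounded below. So each leaf is joined to the root by an arc in $K$ of least weighted length. Add these arcs one at a time, following each from its leaf until it first meets the arcs already added. The result is a finite tree of arcs in which every path from the root to a leaf still has least weighted length. Its multiplicity $\vartheta'$ satisfies
\[
\int_K\vartheta^{-1/3}\vartheta'\,d\mc H^1\le\sum_c\int_{K_c}\vartheta^{-1/3}\,d\mc H^1=\int_K\vartheta^{2/3}\,d\mc H^1\,.
\]
Since $(\vartheta')^{2/3}\le\frac13\vartheta^{2/3}+\frac23\vartheta^{-1/3}\vartheta'$, this tree costs at most $\int\vartheta^{2/3}d\mc H^1$. Replacing its branches by segments completes the proof.
\end{proof}

\subsection{Removing the vessel wall}
The velocity does not vanish on $\Gamma$, and we control neither the shape nor the area of $\Gamma$. We nevertheless need Korn's inequality with the same constant as for a no-slip wall. Let $P_\kappa$ be the Fourier projection onto frequencies of size at most $\kappa$. Unlabeled norms are $L^2$ norms.

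\begin{lemma}[Korn inequality uniform in the domain]\label{lem:korn}
Let $V$ be a vessel set and let $v\in H^1(V;\R^3)$ be extended by zero. Set
\[
A_1^2=\int_V2\abs{\mc E(v)}^2+(\div v)^2\,,\qquad A_2^2=\int_{\p V}\abs v^2\,.
\]
For every $\kappa>0$, with an absolute constant $C$,
\begin{equation}\label{eq:korn}
\norm{\nabla P_\kappa v}\le A_1+C\kappa^{1/2}A_2\,,\qquad \norm{v-P_\kappa v}\le C\big(\kappa^{-1}A_1+\kappa^{-1/2}A_2\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
Fix a unit vector $\xi$. Almost every line parallel to $\xi$ meets $V$ in finitely many intervals. On these intervals $y=v\cdot\xi$ is in $H^1$, with $y'=\xi\cdot\mc E(v)\xi$, and its values $y_i$ at the endpoints $t_i$ are given by the trace. By the area formula, the integral of $\sum_iy_i^2$ over all such lines is at most $A_2^2$.

On one line, set
\[
H(t)=\max_i\abs{y_i}e^{-\kappa\abs{t-t_i}}\,,\qquad \wh y={\rm sgn}(y)\,(\abs y-H)_+\,.
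\]
Then $\wh y$ vanishes at each $t_i$, so $\wh y\in H^1(\R)$. Moreover $|\wh y'|\le\abs{y'}1_V+\kappa H$, $\abs{y-\wh y}\le H$, and $\int H^2\le\kappa^{-1}\sum y_i^2$. If $P^1_\kappa$ is the one-dimensional Fourier projection, it follows that
\[
\norm{(P^1_\kappa y)'}\le\norm{\wh y'}+\kappa\norm{y-\wh y}\le\norm{y'1_V}+2\Big(\kappa\sum_iy_i^2\Big)^{1/2}.
\]
We integrate over the lines. The ball of radius $\kappa$ in frequency space lies in the slab retained by $P_\kappa^1$, so
\[
\norm{\xi\cdot\mc E(P_\kappa v)\xi}\le\norm{\xi\cdot\mc E(v)\xi}_{L^2(V)}+2\kappa^{1/2}A_2\,.
\]
Now take the $L^2$ average over $\xi$. For a symmetric matrix $S$, we have $15\fint(\xi\cdot S\xi)^2d\xi=2\abs S^2+({\rm tr}\,S)^2$. For $W\in H^1(\R^3)$, we have $2\norm{\mc E(W)}^2\ge\norm{\nabla W}^2$. This gives the first bound. The second follows from
$\norm{v-P_\kappa v}\le\sum_{i\ge0}(2^i\kappa)^{-1}\norm{\nabla P_{2^{i+1}\kappa}v}$.
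\end{proof}

\begin{lemma}[Reduction to a no-slip field]\label{lem:reduction}
Assume \eqref{eq:regime} and $\mc F(V,\sigma)\le CN$. Fix an open set $\Omega_0$ with ${\rm supp}\,f\subset\Omega_0\Subset\Omega$. There are Lipschitz fields $U$ on $\R^3$ with
\begin{gather}
\epsilon^4\int\abs{\nabla U}^2\le2\epsilon^4\int_V\abs{\mc E(u)}^2+o(N)\,,\label{eq:red1}\\
\big|\{U\ne0\}\setminus V\big|+\big|\{x\in\Omega_0:\epsilon^2\abs{u-U}>2h\}\big|\le C\epsilon^4N\,,\label{eq:red2}\\
\norm{u-U}_{L^1(\Omega_0)}+\norm{\sigma-U}_{L^1(\Omega_0)}\le ChN\,.\label{eq:red3}
\end{gather}
\end{lemma}

\begin{proof}
By hypothesis, $\epsilon^4\norm{\mc E(u)}_{L^2(V)}^2\le CN$, $\int_\Gamma\abs u^2\le ChN/\epsilon$, $\norm w^2\le Ch^2N$, and $\abs V\le C\epsilon^2N\to0$.

A line that is not horizontal meets $I$ at most once. Hence each interval in which it meets $V$ has an endpoint that lies on $\Gamma$ or at which $u=0$. Integrating along such lines in three independent directions gives $\epsilon^4\norm u^2\le CN$.

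This bound improves away from the inlet. Apply Lemma \ref{lem:korn} to $v=\chi u$, where $\chi\in C_c^\infty(\Omega)$. Then $A_1^2+A_2^2\le C\epsilon^{-4}N$ and
\[
\norm{P_\kappa v}\le C\kappa^{3/2}\norm v_{L^1}\le C(\kappa^3\abs V)^{1/2}\norm v\,.
\]
For fixed $\kappa\ge1$, \eqref{eq:korn} therefore gives $\limsup\epsilon^4\norm v^2/N\le C/\kappa$. Thus $\epsilon^4\int\abs u^2=o(N)$ on each compact subset of $\Omega$.

Now fix $\chi\in C_c^\infty(\Omega;[0,1])$ with $\chi=1$ on $\Omega_0$, and let $v=\chi u$. Since $\div u=0$ in $V$, we have $\epsilon^4A_1^2\le2\epsilon^4\int_V\abs{\mc E(u)}^2+o(N)$. Choose
\[
\kappa=\frac1{\epsilon^2h}\,,\qquad t=\frac h{\epsilon^2}\,,\qquad U=\big(\abs{P_\kappa v}-t\big)_+\frac{P_\kappa v}{\abs{P_\kappa v}}\,.
\]
Then $\abs{\nabla U}\le\abs{\nabla P_\kappa v}$ and $\epsilon^4\kappa A_2^2\le C\epsilon N$, which gives \eqref{eq:red1}. By \eqref{eq:korn}, we also have $\norm{v-P_\kappa v}^2\le Ch^2N$.

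Everywhere, $\abs{U-v}\le t1_V+\abs{v-P_\kappa v}$. Both sets in \eqref{eq:red2} lie in $\{\abs{v-P_\kappa v}>t\}$, so \eqref{eq:red2} follows from Chebyshev's inequality. Finally, \eqref{eq:red3} follows from $t\abs V\le ChN$ and the bounds for $\norm{v-P_\kappa v}$ and $\norm w$.
\end{proof}

\section{Lower bound for arbitrary vessel sets}\label{sec:lower}
Given a Lipschitz field $U$, define
\[
\rho=\epsilon^2\abs U\,,\qquad d\en=\big(\epsilon^4\abs{\nabla U}^2+\epsilon^{-2}\big)1_{\{U\ne0\}}\,dx\,.
\]
The quantity $\rho$ is a length. In a Murray cylinder with flux $\theta$, it is of order $\theta^{1/3}$. To select the generations with $1\lesssim\rho\lesssim L$, we take $M\ge2$ and set
\[
\omega(\rho)=\min\big\{(M\rho)^{1/2},\,1,\,(ML/\rho)^{1/2}\big\}\,,\qquad \phi(\theta)=\min\{\theta,\theta^{2/3}\}\,.
\]

\subsection{Lemmas for a bounded range of generations}
We state two lemmas here and prove them in the subsections that follow. The constants $c,C$ in both are absolute.

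Let $S$ be the sphere of radius $s$ about a point $y$, with normal $\bn$. Let $\alpha$ be the fraction of its area on which $U\neq0$, and set
\[
E(s)=\int_S\omega(\rho)\big(\epsilon^4\abs{\nabla_SU}^2+\epsilon^{-2}\big)\,.
\]
Suppose we are also given $\theta>0$, $\eta\in(0,1)$, and a locally integrable field $u$, which determines $\mc M_\eta$. Let $\lambda=\epsilon\theta^{1/3}/\eta$ and $\mc A=\{x:\abs{\abs{x-y}-s}<\lambda\}$. With $\p_r$ the radial derivative, set
\[
E_{\rm rad}(s)=\frac1{2\lambda}\int_{\mc A}\omega(\rho)\,\epsilon^4\abs{\p_rU}^2\,,\quad
\mc R(s)=\frac1{2\lambda}\int_{\mc A}\abs{u-U}\,,\quad
E_{\rm bad}(s)=\epsilon^{-2}\int_{S\setminus\mc M_\eta}\omega(\rho)\,.
\]

\begin{lemma}[Cost of crossing a sphere]\label{lem:sphere}
Suppose that $\alpha\le\frac12$, $0<\theta\le L^3$, and $\int_S(U\cdot\bn)_\pm\ge\theta$ for both signs. Then:
\begin{enumerate}
\item[(a)] $E\ge c\min\{\theta,1\}^{5/6}$.
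\item[(b)] $E\ge(1-C/M-C\sqrt\alpha)\,2c_0\phi(\theta)$.
\item[(c)] There is $\gamma\in(0,1]$, depending only on $\eta$, with the following property. If $M^{-1}$, $\alpha$ and $\mc R/\theta$ are at most $\gamma$, and $E+E_{\rm rad}\le(1+\gamma)2c_0\phi(\theta)$, then $E_{\rm bad}\le\eta E$.
\end{enumerate}
\end{lemma}

Part (c) allows us to discount the volume that lies outside the Murray cylinders. With $\gamma=\gamma(\eta)$, define
\begin{equation}\label{eq:discount}
d\en^\eta=(1+\gamma\eta)\,d\en-\frac\gamma2\,\epsilon^{-2}1_{\{U\ne0\}\setminus\mc M_\eta}\,dx\,,\qquad\text{so that}\quad\tfrac12\en\le\en^\eta\le(1+\eta)\en\,.
\end{equation}

\begin{lemma}[Cost of perfusing a cube]\label{lem:cube}
Fix $L$, $\eta$, and $M$ sufficiently large in terms of $\eta$. Let $\epsilon_j\to0$. Near $\overline Q$, let $U_j$ be Lipschitz, let $u_j$ and $\sigma_j$ be integrable, and let $-\div\sigma_j=g_j\ge0$ be integrable. Suppose that
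\[
\int_Q\big(\abs{\sigma_j-U_j}+\abs{u_j-U_j}+\abs{g_j-1}+1_{\{U_j\ne0\}}\big)\to0\,.
\]
Then
\[
\liminf_j\int_Q\omega(\rho_j)\,d\en^\eta_j\ge(1-C/M)\,c_0\big(G(L)-CL^3\big)\,.
\]
\end{lemma}

\subsubsection{Proof of Lemma \ref{lem:sphere}: cost of crossing a sphere}
Replacing $U$ by $\epsilon^2U(\epsilon\,\cdot)$, and likewise $u$, we may take $\epsilon=1$. Then $\rho=\abs U$.

We first recall some classical facts. For $v\ge0$, let $\mc I(v)=\int\abs{\nabla v}^2+\abs{\{v>0\}}$. On $\R^2$, the Saint-Venant inequality \cite{Polya} states that $8\pi(\int v)^2\le A^2\int\abs{\nabla v}^2$, where $A=\abs{\{v>0\}}$. Minimizing over $A$ gives
\begin{equation}\label{eq:SV}
\mc I(v)\ge8\pi A^{-2}\Big(\int v\Big)^2+A\ge c_0\Big(\int v\Big)^{2/3}.
\end{equation}
When $\int v=1$, equality holds only for translates of $v_*(x)=(r_*^2-\abs x^2)_+/(2r_*)$, where $r_*=(4/\pi)^{1/3}$. This is the equality case of the rearrangement inequality \cite{BZ}.

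A subset of $S\cap\{U\ne0\}$ with area $A$ has perimeter at least $(4\pi(1-\alpha)A)^{1/2}$, by the isoperimetric inequality on $S$. Hence a function $v$ on $S$ that vanishes where $U$ does satisfies
\begin{equation}\label{eq:sob}
\norm v_{L^2}\le C\norm{\nabla v}_{L^1}\le C\abs{\{v\ne0\}}^{1/2}\norm{\nabla v}_{L^2}\,.
\end{equation}
If $v\ge0$, rearrangement onto the plane shows that $v$ also satisfies \eqref{eq:SV} up to a factor $1-\alpha$.

\emph{Part (a).} Let $\Phi(\rho)=\int_0^\rho\omega$. Then $\norm{\nabla_S\Phi(\rho)}_{L^1}\le E$, so \eqref{eq:sob} gives
\begin{equation}\label{eq:Phi}
\int_S\Phi(\rho)^2\le CE^2\,.
\end{equation}
We have $\Phi(\rho)^2\ge c\min\{\rho^3,\rho\}$, and $\omega(\rho)\ge\rho^{1/2}$ for $\rho\le1$. Splitting at $\rho=t\le1$, we find
\[
\theta\le\int_S\rho\le t^{1/2}E+Ct^{-2}E^2\,.
\]
If $E\le1$, take $t=E^{2/5}$. If $E>1$, there is nothing to prove.

\emph{Part (b).} We may assume $E\le4c_0\phi(\theta)$. Define the truncation
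\[
\wh U=\big(\min\{\rho,ML\}-\min\{\rho,1/M\}\big)\frac U\rho\,.
\]
Every directional derivative satisfies $|\p\wh U|^2\le\omega(\rho)\abs{\p U}^2$. For $\rho>ML$ we have $\Phi(\rho)^2\ge ML\rho/4$. By \eqref{eq:Phi} and $\theta^{1/3}\le L$,
\begin{equation}\label{eq:tail}
\int_{S\cap\{\rho>ML\}}\rho\le\frac{C\theta}M\,,\qquad \abs{S\cap\{\rho>ML\}}\le\frac{C\theta^{2/3}}M\,.
\end{equation}
Where $\rho\le ML$, we have $|U-\wh U|\le\omega(\rho)/M$. Hence $\int_S|U-\wh U|\le C\theta/M$, and the functions $v_\pm=(\wh U\cdot\bn)_\pm$ satisfy $\int_Sv_\pm\ge(1-C/M)\theta$.

Let $\wh U_{\rm tan}$ be the tangential part of $\wh U$. We have $\abs{\nabla_S\bn}\le C/s$, and \eqref{eq:sob} gives $\|\wh U\|\le Cs\sqrt\alpha\,\|\nabla_S\wh U\|$. The sets $\{v_\pm>0\}$ are disjoint, and $\omega(\rho)=1$ on them unless $\rho>ML$. Therefore
\begin{equation}\label{eq:key}
\mc I(v_+)+\mc I(v_-)+\int_S|\nabla_S\wh U_{\rm tan}|^2+\int_{\{v_+=v_-=0\}}\omega(\rho)\le E+C\big(M^{-1}+\sqrt\alpha\big)\theta^{2/3}\,.
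\end{equation}
Applying \eqref{eq:SV} to $v_\pm$, we obtain
\begin{equation}\label{eq:key2}
E\ge(1-C/M-C\sqrt\alpha)\,2c_0\theta^{2/3}\,,
\end{equation}
which implies (b).

\emph{Part (c).} Suppose that the conclusion fails along a sequence with $\gamma\to0$. By \eqref{eq:key2}, $\theta\ge\frac12$ eventually. Divide lengths and velocities by $\theta^{1/3}$. This preserves Murray cylinders and normalizes the flux to $1$. The shell $\mc A$ now has half-thickness $1/\eta$, the two truncation levels tend to $0$ and $\infty$, and $\int_{\mc A}\abs{u-U}\to0$. We keep the symbol $\omega$ for the rescaled weight.

Now $E+E_{\rm rad}\le2c_0+o(1)$. By \eqref{eq:SV} and \eqref{eq:key}, it follows that $E\to2c_0$ and
\begin{equation}\label{eq:sat}
\begin{gathered}
\mc I(v_\pm)\to c_0\,,\qquad\int_Sv_\pm\to1\,,\qquad\abs{\{v_\pm>0\}}\to\pi r_*^2\,,\\
\int_S|\nabla_S\wh U_{\rm tan}|^2+\int_{\{v_+=v_-=0\}}\omega+\int_{\mc A}|\p_r\wh U|^2\to0\,.
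\end{gathered}
\end{equation}
Since $\alpha\to0$, the radius of $S$ tends to infinity. The area of $S\cap\{\wh U\ne0\}$ is bounded, so $\wh U_{\rm tan}\to0$ in $L^2(S)$ by \eqref{eq:sob}.

Consider $v_+$. It is bounded in $H^1(S)$ and bounded below in $L^2(S)$. Cover $S$ with unit caps $O$ of bounded overlap, and sum Nash's inequality $\norm v_{L^2(O)}^2\le C\norm v_{L^1(O)}\norm v_{H^1(O)}$. This shows that $\int_Ov_+\ge c$ on some cap. In tangent plane coordinates at this cap, a subsequence converges in $L^2_{\rm loc}(\R^2)$ to a function $v$ with integral $t\in(0,1]$. Cut $v_+$ off outside a large disc, and apply \eqref{eq:SV} to the outer part. This gives
\[
c_0\ge\mc I(v)+c_0(1-t)^{2/3}\ge c_0\big(t^{2/3}+(1-t)^{2/3}\big)\,.
\]
Hence $t=1$, and after recentering $v=v_*$. The same argument applies to $v_-$.

Let $D_\pm\subset S$ be the caps lying over the two limiting discs. Let $Z_\pm\supset D_\pm$ be the cylinders over these discs, centered on $S$, with radius $r_*$ and length $r_*/\eta$. Since $v_*>0$ on the open disc, the area of $D_\pm\setminus\{v_\pm>0\}$ tends to zero. This has two consequences.

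First, by \eqref{eq:sat}, the integral of $\omega$ over $S\setminus(D_+\cup D_-)$ tends to zero.

Second, $\wh U\mp v_*\bn\to0$ in measure on $D_\pm$. The last term in \eqref{eq:sat} extends this to $\wh U-P_{Z_\pm}\to0$ in measure on $Z_\pm$, with the axes oriented along $\pm\bn$. Since the truncation levels tend to $0$ and $\infty$, the same holds for $U$, and hence for $u$. So $Z_\pm$ are eventually $\eta$-Murray cylinders.

Together these give $E_{\rm bad}\to0$ while $E\to2c_0$, a contradiction. \hfill\qedsymbol

\subsubsection{Proof of Lemma \ref{lem:cube}: cost of perfusing a cube}
We pass to a subsequence that attains the lower limit, which we may assume finite. We may also assume that $\omega(\rho_j)\en_j^\eta$ converges weakly to a measure $\mu$ on $Q$. It suffices to bound $\mu(Q)$ from below. After mollifying at a very small scale, we may take $\sigma_j$ smooth near $\overline Q$.

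\emph{Step 1: streamlines.} Let $X_t$ be the flow of $-\sigma_j$, and let $t_x$ be the first time at which $X_t(x)$ reaches $\p Q$. The Jacobian of $X_t$ is $\exp\int_0^tg_j(X_{t'})\,dt'$. For $\varphi\ge0$, the substitution $z=X_t(x)$ gives
\begin{equation}\label{eq:stream}
\int_Qg_j(x)\int_0^{t_x}\varphi(X_tx)\,dt\,dx
=\int_Q\varphi(z)\int g_j(X_{-t}z)\,e^{-\int_0^tg_j(X_{-t'}z)\,dt'}\,dt\,dz\le\int_Q\varphi\,.
\end{equation}
The inner integral in the middle runs over those $t>0$ up to which $X_{-t}z$ stays in $Q$. Taking $\varphi=1$ shows that $t_x<\infty$ for $g_j\,dx$-almost every $x$. Let $K(x)$ be the trajectory from $x$ to $\p Q$.

We have no bound on the lengths of these trajectories, so we pass to the limit in the Hausdorff metric. Consider the pairs $(x,K)$ in which $K\subset\overline Q$ is a continuum that contains $x$ and meets $\p Q$. They form a compact metric space. Let $\Pi_j$ be the image of $g_j\,dx$ under $x\mapsto(x,K(x))$. Along a subsequence $\Pi_j\rightharpoonup\Pi$, and the first marginal of $\Pi$ is Lebesgue measure on $Q$.

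For $0<r'<r$ with $\overline B_r(y)\subset Q$, set
\[
\theta(y)=\Pi\{y\in K\}\,,\qquad \theta(y;r',r)=\Pi\big\{K\cap B_{r'}(y)\ne\varnothing,\ x\notin\overline B_r(y)\big\}\,.
\]
The function $\theta(y)$ is upper semicontinuous. The second set is open, so the lower limit of its $\Pi_j$-measure is at least $\theta(y;r',r)$.

\emph{Step 2: density of $\mu$.} A trajectory in this open set crosses each sphere $S_s=\p B_s(y)$, $r'<s<r$, in both directions. Use \eqref{eq:stream} with $\varphi=\beta(\abs{\,\cdot-y})(\sigma_j\cdot\bn)_\pm$, where $\beta\ge0$ is any continuous function supported in $(r',r)$. It shows that $\int_{S_s}(\sigma_j\cdot\bn)_\pm$ is at least the $\Pi_j$-measure of the open set.

Fix a positive $\theta<\theta(y;r',r)$. Along a further subsequence, for almost every $s\in(r',r)$, we have $\int_{S_s}\abs{\sigma_j-U_j}\to0$, $\alpha\to0$ and $\mc R(s)\to0$. So Lemma \ref{lem:sphere} applies for large $j$, and we claim that
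\[
\liminf_j\Big[(1+\gamma\eta)(E+E_{\rm rad})-\frac\gamma2E_{\rm bad}\Big](s)\ge(1-C/M)\,2c_0\phi(\theta)\,.
\]
If $E+E_{\rm rad}>(1+\gamma)2c_0\phi(\theta)$, this follows from $E_{\rm bad}\le E$ and $(1-\gamma/2)(1+\gamma)\ge1$. Otherwise it follows from parts (b) and (c) of the lemma.

The integral of the bracket over $r'<s<r-\lambda$ is at most $\int_{B_r(y)}\omega(\rho_j)\,d\en_j^\eta$, and $\lambda\to0$. Fatou's lemma gives the first of the following bounds. The second follows in the same way from part (a).
\begin{align}
\mu(\overline B_r(y))&\ge(1-C/M)\,2c_0(r-r')\,\phi\big(\theta(y;r',r)\big)\,,\label{eq:ball1}\\
\mu(\overline B_r(y))&\ge c\,(r-r')\min\{\theta(y;r',r),1\}^{5/6}\,.\label{eq:ball2}
\end{align}
Since $\theta(y;r',r)\ge\theta(y)-\abs{B_r}$, we get $\liminf_{r\to0}\mu(B_r(y))/2r\ge(1-C/M)c_0\phi(\theta(y))$ at every $y\in Q$. If this density is at least $t$ on a Borel set, then $\mu\ge t\mc H^1$ on that set \cite[Theorem 2.56]{AFP}. Therefore
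\begin{equation}\label{eq:density}
\mu(Q)\ge(1-C/M)\,c_0\int_Q\phi(\theta)\,d\mc H^1\,.
\end{equation}

\emph{Step 3: no diffuse transport.} We claim that
\begin{equation}\label{eq:nodiffuse}
\mc H^1\big(K\cap Q\cap\{\theta=0\}\big)=0\qquad\text{for $\Pi$-almost every }(x,K)\,.
\end{equation}
Fix a compact set $Q'\subset Q$ and $t\in(0,1)$. For small $r$, consider the balls $B_r(y)$, $y\in r\Z^3$, that meet $Q'$. Call such a ball light if $\Pi\{K\cap B_r(y)\ne\varnothing\}\le t$. Let $n_r(K)$ be the number of light balls that meet $K$. By \eqref{eq:ball2} and bounded overlap,
\[
\int r\,n_r\,d\Pi\le\sum_{\rm light}r\big(\theta(y;r,2r)+\abs{B_{2r}}\big)\le Ct^{1/6}\mu(Q)+CL^3r\,.
\]
The sets $A_i=\big\{z\in Q':\Pi\{K\cap B_{2/i}(z)\ne\varnothing\}\le t\big\}$ increase with $i$, and their union contains $Q'\cap\{\theta=0\}$. For $r\le1/i$, the set $A_i$ is covered by light balls. Hence
\[
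\mc H^1\big(K\cap Q'\cap\{\theta=0\}\big)\le\liminf_{r\to0}2r\,n_r(K)
\]
along any fixed sequence of radii. By Fatou's lemma, the right side has integral at most $Ct^{1/6}\mu(Q)$. Letting $t\to0$ and $Q'\uparrow Q$ proves \eqref{eq:nodiffuse}.

\emph{Step 4: sampling a finite network.} For each unit cell $c$, the restriction of $\Pi$ to $\{x\in c\}$ is a probability measure. Draw $(x_c,K_c)$ from it, and let $\vartheta=\sum_c1_{K_c}$. The integer $\vartheta(y)$ has mean $\theta(y)$. By Jensen's inequality and $\vartheta^{2/3}\le\vartheta$, the mean of $\vartheta(y)^{2/3}$ is at most $\phi(\theta(y))$.

By \eqref{eq:density}, $\mc H^1$ is $\sigma$-finite on $Q\cap\{\theta>0\}$. Fubini's theorem and \eqref{eq:nodiffuse} thus provide a sample with $\int_Q\vartheta^{2/3}d\mc H^1\le\int_Q\phi(\theta)\,d\mc H^1$. We conclude by Lemma \ref{lem:tree} and \eqref{eq:density}. \hfill\qedsymbol

\subsection{Summation over generations}
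Define $\tau_U$ on $\{U\ne0\}$ by $\rho=h^{\tau_U}$. Let $\nu_*$ be the measure $c_0\Lambda f(x)^{2/3}\,dx\,d\tau$ on $\Omega\times(0,1)$. Its mass is $c_f$.

\begin{proposition}[Lower bound in position and generation]\label{prop:lower}
Let $\epsilon,h\to0$. Suppose that \eqref{eq:red3} holds, that $\abs{\{U\neq0\}}\to0$ and $\en(\R^3)\le CN$, and that $g=-\div\sigma\ge0$ converges to $f$ in $L^1(\Omega_0)$. Then for every $\eta\in(0,1)$ and every nonnegative $\psi\in C_c(\R^3\times\R)$,
\[
\liminf\frac1N\int\psi(x,\tau_U(x))\,d\en^\eta\ge\int\psi\,d\nu_*\,.
\]
The same holds with $\en$ in place of $\en^\eta$.
\end{proposition}

\begin{proof}
Pass to a subsequence that attains the lower limit, and fix large $M$ and $L$. Let
\[
\mc O=\{x\in\Omega_0:M^{-3}\le f(x)\le M^3\}\times(1/M,1)\,.
\]
For $(x,\tau)\in\mc O$, put $\ell=h^\tau$ and rescale:
\[
U'(y)=\frac{U(x+\ell y)}{f(x)\ell}\,,\qquad \epsilon'=\epsilon f(x)^{1/3}\,.
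\]
Rescale $u$ and $\sigma$ in the same way. This preserves Murray cylinders, divides $\en^\eta$ by $f(x)^{2/3}\ell^3$, and divides $\rho$ by $f(x)^{1/3}\ell$. The integral in the hypothesis of Lemma \ref{lem:cube} becomes at most $M^3$ times
\[
\delta(x,\tau)=\ell^{-3}\int_{x+\ell Q}\Big(\frac{\abs{\sigma-U}+\abs{u-U}}\ell+\abs{g-f(x)}+1_{\{U\ne0\}}\Big)\,.
\]
For each $\tau$, the integral of $\delta$ over $x$ tends to zero. Indeed, the first term contributes at most $CL^3h^{1-\tau}N$ by \eqref{eq:red3}, and translation is continuous in $L^1$. So along a subsequence, $\delta\to0$ almost everywhere in $\mc O$.

Let $\wt\omega$ be the weight $\omega$ with $M^2$ in place of $M$. It dominates $\omega(\,\cdot/f(x)^{1/3})$. By Lemma \ref{lem:cube} and \eqref{eq:Lambda}, almost everywhere in $\mc O$ we have
\begin{equation}\label{eq:pointwise}
\liminf\,\ell^{-3}\int_{x+\ell Q}\wt\omega(\rho/\ell)\,d\en^\eta\ge(1-C/M)\,c_0L^3(\Lambda\log L-C)f(x)^{2/3}\,.
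\end{equation}

Multiply by $\psi(x,\tau)$, integrate over $\mc O$, and apply Fatou's lemma and Fubini's theorem. For a fixed point $z$ with $U(z)\neq0$, the set of $x$ with $z\in x+\ell Q$ has volume $L^3\ell^3$ and shrinks uniformly to $z$. Also $\wt\omega(\rho(z)/\ell)=\wt\omega(e^{N(\tau-\tau_U(z))})$. As a function of $\tau$, this has integral $(\log L+4\log M+4)/N$ and concentrates at $\tau_U(z)$. Since $\psi$ is uniformly continuous and $\en^\eta(\R^3)\le CN$, we obtain
\[
(\log L+4\log M+4)\liminf\frac1N\int\psi(z,\tau_U(z))\,d\en^\eta\ge(1-C/M)\,c_0(\Lambda\log L-C)\int_{\mc O}\psi f^{2/3}\,.
\]
Let $L\to\infty$, and then $M\to\infty$. The statement for $\en$ follows from \eqref{eq:discount} as $\eta\to0$.
\end{proof}

\section{Construction of a nearly optimal vasculature}\label{sec:upper}

\begin{proposition}[Upper bound]\label{prop:upper}
Under \eqref{eq:regime}, we have $\limsup N^{-1}\inf\mc F\le c_f$.
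\end{proposition}

We iterate a nearly optimal tree and thicken it according to Murray's law. Two points need care. First, the Darcy resistance around an isolated thin vessel diverges as $\epsilon\to0$. We avoid this by ending each branch in a small tree that feeds a square, which has bounded cost. Second, vessels of different generations cross each other and the tissue flow, while the velocity must be normal to every wall. We handle this by building $V$ from very small cubes.

\begin{lemma}[Divergence equation on a cube]\label{lem:div}
Let $\varphi$ be bounded, supported in a closed cube of side $r$, and of mean zero. Then $\varphi=\div W$ in $\R^3$ for a field $W$ supported in the cube with $\abs W\le Cr\norm\varphi_{L^\infty}$. If $\varphi$ is Lipschitz, then $\abs{\nabla W}\le Cr\norm{\nabla\varphi}_{L^\infty}$. There is also a solution in $H^1_0$ of the cube with $\norm{\nabla W}\le C\norm\varphi$.
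\end{lemma}

\begin{proof}
Scale to $[0,1]^3$, and fix $\beta\in C_c^\infty(0,1)$ with integral $1$. Let $\varphi_0=\varphi$ and $\varphi_i=\beta(x_i)\int\varphi_{i-1}\,dx_i$, so that $\varphi_3=0$. Take $W_i=\int_{-\infty}^{x_i}(\varphi_{i-1}-\varphi_i)\,dx_i$. The last statement is Bogovskii's theorem \cite[Chapter III]{Galdi}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Fix $L\ge2$, $\delta\in(0,1)$, and an integer $m\ge1$. Choose a tree with cost less than $G(L)+\delta$ and with vertices in the open cube. Replace each edge by a nearby path of three segments, in $m$ generic ways. This gives trees $\mc T_0,\dots,\mc T_{m-1}$, still of cost less than $G(L)+\delta$, such that no two of all their edges are parallel. Constants $C$ may depend on $L$, $\delta$ and the data. Constants $C_m$ may also depend on $m$.

\emph{Step 1: the network.} Cover ${\rm supp}\,f$ by finitely many closed grid cubes of side $\ell_0$ contained in $\Omega$. Subdivide them into cubes of side $\ell_j=\ell_0L^{-j}$. Let $J$ be the first index with $\ell_J\le h$, so that $J=N/\log L+O(1)$. The network has three parts.
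\begin{enumerate}
\item (Trunk) A fixed polygonal path in $\Omega$ joins the center of $I$ to the center of each cube of side $\ell_0$. It leaves $I$ vertically.
\item (Generation $j$, for $0\le j<J$) Each cube of side $\ell_j$ contains a scaled copy of $\mc T_{j\bmod m}$.
\item (Terminal trees) In each cube of side $\ell_J$, divide the horizontal middle square dyadically. At level $i$, join the center of each square of side $2^{-i}\ell_J$ to the centers of its four children. Stop when the children first have side $d\le\epsilon^{3/2}h$.
\end{enumerate}
Let $\mc Z$ be the set of leaves, so that $\#\mc Z\le C/(hd^2)$.

Given a density $g\ge0$, share its integral over each cube of side $\ell_J$ equally among the leaves in that cube. Let $\theta_e[g]$ be the total share of the leaves downstream of the edge $e$. Define
\[
\bar\theta_e=\theta_e[f+\delta]\,,\qquad R_e=\epsilon\,(4\bar\theta_e/\pi)^{1/3}\,,\qquad a=\epsilon^2h\,.
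\]
The radius $R_e$ is comparable to $\epsilon$ on the trunk, to $\epsilon\ell_j$ in generation $j$, and to $\epsilon h4^{-i/3}$ at terminal level $i$. In particular, adjacent edges have comparable radii, the smallest radii are comparable to $a$, and $R_e/\abs e\to0$ uniformly.

\emph{Step 2: the vessels.} Let $T_e$ be the closed cylinder with axis $e$ and radius $R_e$. At each vertex $z$ other than the inlet, let $T_z$ be the closed cube centered at $z$ whose side is four times the largest adjacent radius. We call these sets \emph{pieces}. Each $T_z$ is counted with the generation or level of the edges leaving $z$, or with the last level if $z\in\mc Z$.

We call the closed cubes of the grid $a\Z^3$ in the upper half space \emph{voxels}. Let $V$ be the interior of the union of the voxels that meet a piece. For small $\epsilon$, this is a vessel set with $\p V\cap\p\Omega\subset I$.

The pieces at terminal level $i$ have bounded overlap and total volume at most
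\begin{equation}\label{eq:terminal}
Ch^{-3}\cdot4^i\cdot2^{-i}h\cdot(\epsilon h4^{-i/3})^2=C\epsilon^22^{-i/3}\,.
\end{equation}
The trunk has volume $O(\epsilon^2)$, and the cubes $T_z$ of one generation have total volume $O(\epsilon^3)$. Passing to voxels enlarges each piece by a bounded factor, and each tube in a generation by a factor $1+C_m\epsilon$. Writing $\sum'$ for the sum over the edges of all generations, we get
\begin{equation}\label{eq:vol}
\abs V\le(1+C_m\epsilon)\sum\nolimits'\abs{T_e}+C\epsilon^3N+C\epsilon^2\le C\epsilon^2N\,.
\end{equation}

\emph{Step 3: the flow in the vessels.} Let $g=f1_{\Omega_V}$ and $\theta_e=\theta_e[g]\le\bar\theta_e$. On $T_e$, set
\[
U_e=\frac{2\theta_e}{\pi R_e^4}\,(R_e^2-r^2)\,\chi_e\,\xi_e\,,
\]
and extend by zero. Here $\xi_e$ is the downstream direction. The function $\chi_e$ is a smooth axial cutoff which vanishes near the ends and equals $1$ at distance at least $R_e$ from them. We use no cutoff at the inlet.

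The function $\div U_e$ is Lipschitz and supported in the cubes $T_z$ at the ends of $e$. At a vertex $z\notin\mc Z$, the contributions of the adjacent edges have total integral zero, by conservation of flux. Lemma \ref{lem:div} cancels them with a Lipschitz field $U_z$ supported in $T_z$. All these fields satisfy
\begin{equation}\label{eq:shear}
\abs{\nabla U_e}\le C\epsilon^{-3}\,,\qquad \abs{\nabla U_z}\le C\epsilon^{-3}\,.
\end{equation}
Their sum $U$ vanishes on $\Omega\setminus V$ and satisfies $\div U=-\sum_{z\in\mc Z}\beta_z$. Here $\beta_z$ is supported in $T_z$, its integral is the share $\theta_z\le Chd^2$ of the leaf $z$, and $\abs{\beta_z}\le C\theta_za^{-3}$.

By \eqref{eq:terminal}, \eqref{eq:shear} and the triangle inequality over levels, the trunk and the terminal trees contribute $O(1)$ to $\epsilon^2\norm{\nabla U}$. For an edge in a generation, the choice of $R_e$ gives
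\begin{equation}\label{eq:edge}
2\epsilon^4\int\abs{\mc E(U_e)}^2+\epsilon^{-2}\abs{T_e}\le(1+C_m\epsilon)\,c_0\,\bar\theta_e^{2/3}\abs e\,.
\end{equation}
The dissipations of the individual fields $U_z$ in the generations sum to $O(\epsilon N)$.

By \eqref{eq:shear}, the cross terms are at most $C\epsilon^{-2}\sum\abs{T\cap T'}$. The sum is over distinct pieces $T,T'$ of generations $i\le j$. For small $\epsilon$, each such piece lies in the interior of its own cube.

If $j-i<m$, two tubes that meet are not parallel. So $\abs{T\cap T'}\le C_m\epsilon^3\ell_i^3$, and $T$ meets at most $C_m$ such pieces $T'$.

If $j-i\ge m$, the cubes of side $\ell_j$ that meet $T$ have total volume at most $C\ell_i(\epsilon\ell_i+\ell_j)^2$. The volumes of the pieces of generation $j$ in each such cube sum to at most $C\epsilon^2\ell_j^3$.

Generation $i$ has at most $C\ell_i^{-3}$ pieces. Hence the cross terms are at most
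\begin{equation}\label{eq:cross}
C_m\epsilon N+C\sum_{i+m\le j<J}\big(\epsilon^2+L^{-2(j-i)}\big)\le C4^{-m}N+o(N)\,,
\end{equation}
where we have used $\epsilon^2N\to0$.

\emph{Step 4: the flow in the tissue.} We first solve $\div W=\sum_z\beta_z-g$ in each cube of side $\ell_J$, with $W$ supported in that cube. Starting from $\beta_z$, spread the mass $\theta_z$ uniformly over cubes centered at $z$ whose sides double until they reach $d$. By Lemma \ref{lem:div}, the step with side $r$ uses a field bounded by $C\theta_z/r^2$. The cubes of side $d$ tile a horizontal slab. A vertical field of size $Ch$ spreads the mass from the slab uniformly over the whole cube. One more use of Lemma \ref{lem:div} turns this uniform density into $g$. Altogether,
\[
\abs W+a\abs{\div W}\le Ch\,b\,,\qquad b(x):=1+\frac{d^2}{(a+\dist(x,\mc Z))^2}\,.
\]
The function $b$ varies by a bounded factor on neighboring voxels. For any set $A\subset\Omega$,
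\begin{equation}\label{eq:b}
\int_Ab^2\le C\abs A+C\,\#\mc Z\,\frac{d^4}a\le C(\abs A+\epsilon)\,.
\end{equation}

We now make $W$ normal to all voxel faces. To each face we attach a smooth field that is normal to it, is supported in the ball of radius $a/4$ about its center, and has the same flux through it as $W$. We use scaled multiples of one fixed bump for this. Let $W_1$ be the sum of these fields. Then $\div(W-W_1)$ has mean zero on each voxel, and we correct $W_1$ there with the $H^1_0$ solution from Lemma \ref{lem:div}.

The result is a field $\wt W\in H^1$, compactly supported in $\Omega$, with $\div\wt W=\div W$. On each face it is normal and bounded by $Chb$. On each voxel,
\[
\int|\wt W|^2+a^2|\nabla\wt W|^2\le Ch^2\int b^2\,.
\]
Since $\Gamma$ consists of voxel faces and $U=0$ on $\Gamma$, the field $\sigma=U+\wt W$ is a flow for $V$. By \eqref{eq:vol} and \eqref{eq:b},
\begin{equation}\label{eq:small}
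\frac1{h^2}\int_\Omega|\wt W|^2+\epsilon^4\int_\Omega|\nabla\wt W|^2\le C\,,\qquad
\frac\epsilon h\int_\Gamma|\wt W|^2\le\frac{C\epsilon h}a\int_Vb^2\le C(\epsilon N+1)\,.
\end{equation}

\emph{Step 5: the total cost.} The field $\wt W$, the trunk and the terminal trees change the viscous dissipation by $O(\sqrt N)$. Combining \eqref{eq:vol}, \eqref{eq:edge}, \eqref{eq:cross} and \eqref{eq:small}, we find
\[
\mc F(V,\sigma)\le c_0\sum\nolimits'\bar\theta_e^{2/3}\abs e+C4^{-m}N+o(N)\,.
\]
On each cube of side $\ell_j$, let $f_j$ be the largest average of $f+\delta$ over its $L^3$ subcubes. In generation $j$ we have $\bar\theta_e\le n_e\ell_{j+1}^3f_j$, so this generation contributes at most $L^{-3}(G(L)+\delta)\int f_j^{2/3}$ to the sum. By Lebesgue differentiation, $f_j\to f+\delta$ boundedly almost everywhere on the cubes as $j\to\infty$. Hence
\[
\limsup\frac{\inf\mc F}N\le c_0\,\frac{G(L)+\delta}{L^3\log L}\int_\Omega(f+\delta)^{2/3}+C4^{-m}\,.
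\]
Let $m\to\infty$, then $\delta\to0$, and take the infimum over $L$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:cost}]
The upper bound is Proposition \ref{prop:upper}. For the lower bound, let $\mc F(V,\sigma)\le CN$, and take $U$ from Lemma \ref{lem:reduction}. By \eqref{eq:red1} and \eqref{eq:red2},
\begin{equation}\label{eq:chain}
\en(\R^3)\le2\epsilon^4\int_V\abs{\mc E(u)}^2+\epsilon^{-2}\abs V+o(N)\le\mc F(V,\sigma)+o(N)\,.
\end{equation}
Since $\abs V\to0$, we have $\abs{\{U\ne0\}}\to0$ and $-\div\sigma=f1_{\Omega_V}\to f$ in $L^1$. Proposition \ref{prop:lower} therefore gives $\liminf\en(\R^3)/N\ge c_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
All terms in \eqref{eq:chain} now equal $(c_f+o(1))N$. So the wall and the tissue dissipate $o(N)$, \eqref{eq:red1} is an equality up to $o(N)$, and
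\begin{equation}\label{eq:symdiff}
\big|V\,\triangle\,\{U\ne0\}\big|=o(\epsilon^2N)\,.
\end{equation}

Consider the images of $N^{-1}\epsilon^4\abs{\nabla U}^2dx$ and $N^{-1}\epsilon^{-2}1_{\{U\ne0\}}dx$ under $x\mapsto(x,\tau_U(x))$. Let $\nu_{\rm dis}$ and $\nu_{\rm vol}$ be their vague limits along a subsequence. By Proposition \ref{prop:lower}, $\nu_{\rm dis}+\nu_{\rm vol}\ge\nu_*$. The total mass tends to $c_f$, so equality holds and no mass escapes.

The proposition also applies to the same fields with $\lambda\epsilon$ in place of $\epsilon$, for any fixed $\lambda>0$. This shifts $\tau_U$ by only $O(1/N)$, and so
\[
\lambda^4\nu_{\rm dis}+\lambda^{-2}\nu_{\rm vol}\ge\nu_*\,,
\]
with equality at $\lambda=1$. Differentiating at $\lambda=1$ gives $\nu_{\rm vol}=\frac23\nu_*$ and $\nu_{\rm dis}=\frac13\nu_*$. These limits do not depend on the subsequence. Together with \eqref{eq:symdiff}, this proves (a).

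For (b), Proposition \ref{prop:lower} gives $\liminf\en^\eta(\R^3)/N\ge c_f$, while $\en(\R^3)/N\to c_f$. By \eqref{eq:discount} and \eqref{eq:symdiff},
\[
\limsup\frac{\abs{V\setminus\mc M_\eta}}{\epsilon^2N}\le2\eta\,c_f\,.
\]
Since $\mc M_{\eta'}\subset\mc M_\eta$ for all $\eta'<\eta$, the left side is zero. By (a), this proves (b).

Statement (c) with $\tau_U$ in place of $\tau$ follows from $\nu_{\rm vol}=\frac23\nu_*$ and \eqref{eq:symdiff}. It remains to compare the two. Fix $\delta>0$. All but a fraction $\delta+o(1)$ of $V$ lies in $\{x\in\Omega_0:\tau_U<1-\delta\}$, where $\epsilon^2\abs U>h^{1-\delta}$. By \eqref{eq:red2}, $\abs u/\abs U\to1$ uniformly on this set, outside a subset of measure $o(\abs V)$. So $\tau-\tau_U\to0$ in probability for the normalized volume on $V$, and (c) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:volume}]
For $\lambda>0$, the quantity $\lambda^4\mc D+\lambda^{-2}\epsilon^{-2}\abs V$ is the cost \eqref{eq:cost} with parameters $\lambda\epsilon$, $\lambda^{-3}k$ and $\lambda^{-4}\zeta$. Choose $\lambda$ so that $v=\frac23\lambda^2c_f$. If $\abs V\le v\epsilon^2N$, Theorem \ref{thm:cost} gives
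\[
\liminf\frac{\mc D}N\ge\frac{c_f}{3\lambda^4}=\frac{4c_f^3}{27v^2}=\frac{8\pi\Lambda^3}{v^2}\Big(\int_\Omega f^{2/3}\Big)^3.
\]
Conversely, take an asymptotically optimal sequence for a parameter $\lambda'<\lambda$. By Theorem \ref{thm:structure}(a), it eventually satisfies the volume constraint, and $\mc D/N\to c_f/(3\lambda'^4)$. Let $\lambda'\uparrow\lambda$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACD} L. Ambrosio, A. Coscia, and G. Dal Maso. Fine properties of functions with bounded deformation. \emph{Arch. Ration. Mech. Anal.}, 139, 1997.
\bibitem{AFP} L. Ambrosio, N. Fusco, and D. Pallara. \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.
\bibitem{Bejan} A. Bejan. Constructal-theory network of conducting paths for cooling a heat generating volume. \emph{Int. J. Heat Mass Transfer}, 40, 1997.
\bibitem{BCM06} M. Bernot, V. Caselles, and J.-M. Morel. Are there infinite irrigation trees? \emph{J. Math. Fluid Mech.}, 8, 2006.
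\bibitem{BCM} M. Bernot, V. Caselles, and J.-M. Morel. \emph{Optimal Transportation Networks}. Lecture Notes in Mathematics 1955, Springer, 2009.
\bibitem{BP} T. Borrvall and J. Petersson. Topology optimization of fluids in Stokes flow. \emph{Int. J. Numer. Methods Fluids}, 41, 2003.
\bibitem{BZ} J. E. Brothers and W. P. Ziemer. Minimal rearrangements of Sobolev functions. \emph{J. Reine Angew. Math.}, 384, 1988.
\bibitem{BCGN} D. Bucur, A. Chambolle, A. Giacomini, and M. Nahon. A free discontinuity approach to optimal profiles in Stokes flows. arXiv:2301.01073.
\bibitem{Durand} M. Durand. Architecture of optimal transport networks. \emph{Phys. Rev. E}, 73:016116, 2006.
\bibitem{Falconer} K. J. Falconer. \emph{The Geometry of Fractal Sets}. Cambridge University Press, 1985.
\bibitem{Galdi} G. P. Galdi. \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}. Springer, second edition, 2011.
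\bibitem{Gilbert} E. N. Gilbert. Minimum cost communication networks. \emph{Bell System Tech. J.}, 46, 1967.
\bibitem{Lions} P.-L. Lions. The concentration-compactness principle in the calculus of variations. The locally compact case, part 1. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 1, 1984.
\bibitem{MT} S. Mosconi and P. Tilli. $\Gamma$-convergence for the irrigation problem. \emph{J. Convex Anal.}, 12, 2005.
\bibitem{Murray} C. D. Murray. The physiological principle of minimum work. I. The vascular system and the cost of blood volume. \emph{Proc. Natl. Acad. Sci. USA}, 12, 1926.
\bibitem{OS1} L. Ohm and S. Strikwerda. A hierarchy of blood vessel models, Part I: 3D-1D to 1D. arXiv:2507.13316.
\bibitem{OS2} L. Ohm and S. Strikwerda. A hierarchy of blood vessel models, Part II: 3D-3D to 3D-1D and 1D. arXiv:2507.13330.
\bibitem{OuS} E. Oudet and F. Santambrogio. A Modica--Mortola approximation for branched transport and applications. \emph{Arch. Ration. Mech. Anal.}, 201, 2011.
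\bibitem{PP} P. Pegon and M. Petrache. Optimal quantization with branched optimal transport distances. arXiv:2309.08677.
\bibitem{Polya} G. P\'olya. Torsional rigidity, principal frequency, electrostatic capacity and symmetrization. \emph{Quart. Appl. Math.}, 6, 1948.
\bibitem{San} F. Santambrogio. Optimal channel networks, landscape function and branched transport. \emph{Interfaces Free Bound.}, 9, 2007.
\bibitem{SDF} V. M. Savage, E. J. Deeds, and W. Fontana. Sizing up allometric scaling theory. \emph{PLoS Comput. Biol.}, 4, 2008.
\bibitem{Smirnov} S. K. Smirnov. Decomposition of solenoidal vector charges into elementary solenoids, and the structure of normal one-dimensional flows. \emph{St. Petersburg Math. J.}, 5, 1994.
\bibitem{WBE} G. B. West, J. H. Brown, and B. J. Enquist. A general model for the origin of allometric scaling laws in biology. \emph{Science}, 276, 1997.
\bibitem{Xia} Q. Xia. Optimal paths related to transport problems. \emph{Commun. Contemp. Math.}, 5, 2003.
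\end{thebibliography}

\end{document}
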